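\documentclass[aps,prd,10pt,notitlepage,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Tidal Forces and Universal Compression in Rotating Black Bounce Backgrounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Black bounces replace the singularity of a black hole by a throat. For radial infall in four static models, the tidal forces are known to be finite, and a compression of the falling body was reported in only one of them. We treat rotating black bounces with two free radial functions and obtain the tidal tensor in closed form along every timelike geodesic. It obeys a bound that is uniform across horizons and throats, with optimal growth in the energy and in the Carter constant. We then prove a focusing theorem in which a Killing vector replaces the energy condition. It shows that compression is common to all these backgrounds. A dust body released without internal motion, at rest or falling inward, starts to contract before the first minimum of $-g_{tt}$ on its worldline. If that worldline is complete, its volume vanishes in a finite proper time, for which we give a sharp integral bound. No Cauchy horizon is needed.
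\end{abstract}

\maketitle

\section{Introduction}

Under broad conditions, gravitational collapse in general relativity leads to incomplete geodesics \cite{Penrose}. Black bounces (BBs) describe one way in which this outcome could be avoided: the interior of the black hole (BH) contracts to a throat of nonzero radius and then expands again. The standard example is the Simpson--Visser (SV) metric \cite{SV}. Others are the Bardeen-type bounce \cite{Lobo} and the holonomy corrected \cite{ABV} and polymerized \cite{PK} BHs, the last two motivated by loop quantum gravity.

Astrophysical BHs rotate, and rotating BBs were constructed in Refs.~\cite{Mazza,Franzin}. Their curvature invariants are finite and their geodesic equations separate. Unlike the Kerr metric, they are not algebraically special, and their Killing tensor does not come from a Killing--Yano tensor \cite{Franzin}. These are the two properties behind Marck's calculation of the tidal tensor of Kerr \cite{Marck}.

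Tidal forces measure what such a geometry does to an extended body. A body falling radially into a Schwarzschild BH is stretched without limit, whereas in the Reissner--Nordstr\"om \cite{Crispino} and SV \cite{Arora} spacetimes the forces change sign. Crispim, Silva, Alencar and S\'aez-Chill\'on G\'omez \cite{Crispim} studied radial infall in the four static BBs listed above and showed that the forces are finite. Following the displacement vector as far as the throat, they found that stretching turns into compression only in the Bardeen-type model. They suggested a connection with its richer causal structure, which includes a Cauchy horizon, and proposed rotation as a further problem.

Later work has covered the Roche limit of the static SV metric, where the forces reverse without a Cauchy horizon \cite{Silva}, multi-horizon BHs \cite{Afshar}, other static bounces \cite{Ahmed}, and upper bounds on the deformation when a bound on the tidal forces is assumed \cite{Drobczyk}. Two papers are closest to ours. Xin and Mummery \cite{Xin} give an algorithm for computing the tidal tensor of a stationary axisymmetric metric, with general expressions in the spherical case. Idrissov and Quevedo \cite{Idrissov} consider radial fall from rest in static metrics with $g_{tt}g_{rr}=-1$. They use a Wronskian to locate the maximum of the radial displacement and to show that this displacement changes sign before a turning point.

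Here we extend both conclusions of Ref.~\cite{Crispim} to rotating backgrounds and arbitrary orbits. The first result is the tidal tensor \eqref{K}, together with the uniform bound \eqref{bound}. The second is the compression theorem of Sec.~\ref{sec:compression}. It holds in any spacetime with a Killing vector and requires no spherical symmetry, turning point or energy condition. To our knowledge, neither result has appeared before.

Section~\ref{sec:spacetimes} introduces the spacetimes and Sec.~\ref{sec:geodesics} their geodesics. In Sec.~\ref{sec:tidal} we derive the two general results and apply them to the four models. Section~\ref{sec:conclusions} contains our conclusions. We use geometric units and signature $(-,+,+,+)$.

\section{Spacetimes}\label{sec:spacetimes}

In a coordinate $x\in\mathbb R$ that covers both sides of the throat, we write a static BB as
\begin{equation}
ds^2=-f(x)\,dt^2+\frac{dx^2}{f(x)}+\Sigma(x)^2d\Omega_2^2 .\label{static}
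\end{equation}
Its rotating counterpart, with spin parameter $j\geq0$, is \cite{Azreg,Mazza}
\begin{equation}
ds^2=-\frac{\Delta}{\rho^2}\left(dt-j\sin^2\theta\,d\phi\right)^2+\frac{\rho^2}{\Delta}dx^2+\rho^2d\theta^2
+\frac{\sin^2\theta}{\rho^2}\left[j\,dt-(\Sigma^2+j^2)\,d\phi\right]^2,\label{metric}
\end{equation}
where
\begin{equation}
y=j\cos\theta,\qquad \rho^2=\Sigma^2+y^2,\qquad \Delta=\Sigma^2f+j^2 .
\end{equation}
We assume that $f$ and $\Sigma$ are smooth, that $\Sigma$ is not constant, that $\Delta$ has finitely many zeros, and that
\begin{equation}
\Sigma\geq\Sigma(0)=a>0,\qquad |f|,\ |\Sigma f'|,\ |\Sigma^2f''|,\ |\Sigma'|,\ |\Sigma\Sigma''|\leq c_0\label{hyp}
\end{equation}
for some constant $c_0$. A prime denotes $d/dx$. No field equations are imposed.

The norm of the Killing vector $k=\partial_t$ defines the potential
\begin{equation}
F(x,y)=-g_{tt}=\frac{\Sigma^2f+y^2}{\rho^2}.\label{F}
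\end{equation}
It is a weighted average of $f$ and $1$, so it is bounded. With $q=\Sigma\Sigma'$, we also define
\begin{equation}
G=\frac{qF_x-yF_y}{2\rho^2},\qquad H=-\frac{yF_x+qF_y}{2\rho^2},\qquad V=\Sigma^2-q^2,\qquad Z=q'\rho^2-q^2-y^2 .\label{GHVZ}
\end{equation}
The subscripts $x,y$ denote partial derivatives. In the static case one differentiates first and then sets $y=0$. The functions $V$ and $Z$ vanish for $\Sigma=x$, so they measure the departure from the Kerr form.

The following four models satisfy \eqref{hyp}. For $j=0$ and $r=\Sigma$ they are those of Ref.~\cite{Crispim}.

\subsection{SV spacetime}
The SV model \cite{SV} has
\begin{equation}
f=1-\frac{2m}{\Sigma},\qquad \Sigma=\sqrt{x^2+a^2},\qquad V=Z=a^2 .
\end{equation}
For $j=0$ and $a<2m$ there is one horizon on each side of the throat and no Cauchy horizon.

\subsection{Bardeen-type}
This model \cite{Lobo} has the same $\Sigma$, $V$ and $Z$, with $f=1-2mx^2/\Sigma^3$. For $j=0$ it has event and Cauchy horizons if $a<4m/(3\sqrt3)$, and no horizon if $a>4m/(3\sqrt3)$.

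\subsection{Holonomy corrected}
In this case \cite{ABV}, $f=1-2m/\Sigma$ with $a<2m$, and $\Sigma$ is the even solution of $\Sigma''=a/(2\Sigma^2)$ with $\Sigma(0)=a$. Hence
\begin{equation}
\Sigma'^2=1-\frac a\Sigma,\qquad V=a\Sigma,\qquad Z=\frac{a(\Sigma^2-y^2)}{2\Sigma}.
\end{equation}

\subsection{Polymerized BH}
The last model \cite{PK} has $\Sigma=\sqrt{x^2+a^2}$, $V=Z=a^2$ and $f=(x-2m)/\Sigma$. It is not symmetric about the throat. For $j=0$ its only horizon is at $x=2m$.

\section{Geodesics}\label{sec:geodesics}

Put $\alpha=\sqrt\Delta/\rho$ and $\beta=\sqrt{j^2-y^2}/\rho$, so that $F=\alpha^2-\beta^2$. An orthonormal coframe is
\begin{equation}
e^0=\alpha\,(dt-j\sin^2\theta\,d\phi),\quad e^1=\frac{dx}{\alpha},\quad e^2=-\rho\,d\theta,\quad
e^3=\frac{\sin\theta}{\rho}\left[j\,dt-(\Sigma^2+j^2)\,d\phi\right].\label{coframe}
\end{equation}
In this frame $k=(\alpha,0,0,\beta)$. Where $\Delta<0$, the quantities $\alpha$, $e^0$ and $e^1$ are imaginary. The algebra below is unaffected, and the comoving tetrad \eqref{tetrad} and the tidal tensor are real.

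Consider a geodesic with unit timelike tangent $u$, energy $E=-u_t$ and angular momentum $L=u_\phi$. A dot denotes the derivative with respect to its proper time $\tau$. With $P=E(\Sigma^2+j^2)-jL$, the frame components of $u$ are
\begin{equation}
u=\left(\frac{P}{\rho^2\alpha},\ \frac{\dot x}{\alpha},\ -\rho\dot\theta,\ \frac{jE\sin^2\theta-L}{\rho\sin\theta}\right).
\end{equation}
The Hamilton--Jacobi equation separates as in Kerr \cite{Carter}. In terms of the Carter constant $\kappa\geq0$,
\begin{equation}
\rho^4\dot x^2=P^2-\Delta(\Sigma^2+\kappa),\qquad
\rho^4\dot\theta^2=\kappa-y^2-\frac{(L-jE\sin^2\theta)^2}{\sin^2\theta}.\label{geo}
\end{equation}
For $j=0$, $\kappa$ is the square of the total angular momentum. We define $\gamma\geq1$ and $\sigma\geq0$ by
\begin{equation}
\gamma^2=(u^0)^2-(u^1)^2=\frac{\kappa+\Sigma^2}{\rho^2},\qquad
\sigma^2=(u^2)^2+(u^3)^2=\frac{\kappa-y^2}{\rho^2}=\gamma^2-1 .
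\end{equation}
Since $E=\alpha u^0-\beta u^3$ and $|u^3|\leq\gamma$,
\begin{equation}
\dot x^2=(E+\beta u^3)^2-(F+\beta^2)\gamma^2\leq 2E^2+(\beta^2+|F|)\gamma^2 .\label{xdot}
\end{equation}

As in Ref.~\cite{Carter}, we extend the spacetime through each zero of $\Delta$ with the ingoing and outgoing coordinates
\begin{equation}
dt_\pm=dt\pm\frac{\Sigma^2+j^2}{\Delta}dx,\qquad d\phi_\pm=d\phi\pm\frac j\Delta\,dx .
\end{equation}
The first two terms of \eqref{metric} become $-\alpha^2\varpi^2\pm2\varpi\,dx$, with $\varpi=dt_\pm-j\sin^2\theta\,d\phi_\pm$, and the other two keep their form. The metric is therefore regular. The radial momentum in these charts is
\begin{equation}
u_x^\pm=\frac{\rho^2\dot x\pm P}{\Delta}=-\frac{\Sigma^2+\kappa}{\rho^2\dot x\mp P}.\label{ux}
\end{equation}

Suppose that a geodesic is defined up to a finite proper time. By \eqref{hyp} and \eqref{xdot}, $\dot x$ is bounded, so $x$ tends to a finite value $x_e$. If $\Delta(x_e)\neq0$, the momentum stays bounded and the geodesic continues. If $\Delta(x_e)=0$ and $P(x_e)\neq0$, then \eqref{geo} shows that $\rho^2\dot x$ tends to $P(x_e)$ or to $-P(x_e)$. One of the two momenta \eqref{ux} is then bounded, and the geodesic continues in that chart.

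Thus \emph{every timelike geodesic for which $P$ and $\Delta$ have no common zero is complete.} This excludes only finitely many lines in the $(E,L)$ plane, and for $j=0$ at most the value $E=0$.

\section{Tidal forces}\label{sec:tidal}

\subsection{General equations}

A displacement vector $\xi$ orthogonal to $u$ obeys
\begin{equation}
\frac{D^2\xi^\mu}{D\tau^2}=K^\mu{}_\nu\,\xi^\nu,\qquad K^\mu{}_\nu=R^\mu{}_{\lambda\delta\nu}u^\lambda u^\delta .\label{jacobi}
\end{equation}
Positive eigenvalues of $K$ correspond to stretching forces.

To build a comoving tetrad, write $u=\gamma n+\sigma l$, with unit vectors $n=(n^0,n^1,0,0)$ and $l=(0,0,l^2,l^3)$. When $\sigma=0$, any such $l$ may be used. We take
\begin{equation}
\hat e_0=u,\qquad \hat e_1=(n^1,n^0,0,0),\qquad \hat e_2=\sigma n+\gamma l,\qquad \hat e_3=(0,0,-l^3,l^2).\label{tetrad}
\end{equation}
The subscripts $1,2,3$ on $\xi$, $J$, $N$ and $K$ will refer to this tetrad. It need not be parallel transported, which does not affect the eigenvalues of $K$.

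Both of our results involve the part of the Killing vector orthogonal to the worldline,
\begin{equation}
J=k-Eu,\qquad |J|^2=E^2-F .\label{J}
\end{equation}
Its components are
\begin{equation}
J_1=-\frac{\dot x}{\gamma},\qquad J_2=-\frac{E\kappa+jL-j^2E}{\rho^2\gamma\sigma},\qquad J_3=\beta l^2=\frac{\dot y}{\sigma}.\label{Jcomp}
\end{equation}
At $\sigma=0$ the last two are replaced by $(J_2,J_3)=\beta(l^3,l^2)$.

We now compute the curvature. We take $j>0$, since the static case follows by continuity. Let $e^{ab}=e^a\wedge e^b$ and
\begin{equation}
(A,B,C,D)=\rho^{-2}(q\alpha,\ y\beta,\ y\alpha,\ q\beta),\qquad AB=CD .
\end{equation}
Using $dx=\alpha e^1$ and $dy=\beta e^2$, we find
\begin{equation}
de^0=\alpha_xe^{10}+Be^{20}-2Ce^{23},\quad de^1=Be^{21},\quad de^2=Ae^{12},\quad de^3=\beta_ye^{23}+Ae^{13}-2De^{10}.
\end{equation}
The connection forms that solve $de^a=-\omega^a{}_b\wedge e^b$ are
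\begin{equation}
\begin{aligned}
\omega^0{}_1&=\alpha_xe^0+De^3,&\quad \omega^0{}_2&=Be^0-Ce^3,&\quad \omega^0{}_3&=De^1+Ce^2,\\
\omega^1{}_2&=Be^1-Ae^2,& \omega^1{}_3&=De^0-Ae^3,& \omega^2{}_3&=-Ce^0-\beta_ye^3 .
\end{aligned}
\end{equation}
Their coefficients have the differentials
\begin{equation}
\begin{aligned}
dA&=(q'\alpha^2/\rho^2+A\alpha_x-2A^2)e^1-3ABe^2,\\
dB&=-3ABe^1+(\beta^2/\rho^2+B\beta_y-2B^2)e^2,\\
dC&=(C\alpha_x-2AC)e^1+(\alpha\beta/\rho^2-3BC)e^2,\\
dD&=(q'\alpha\beta/\rho^2-3AD)e^1+(D\beta_y-2BD)e^2,\\
d\alpha_x&=\alpha\alpha_{xx}e^1+(2AB-B\alpha_x)e^2,\\
d\beta_y&=(2AB-A\beta_y)e^1+\beta\beta_{yy}e^2 .
\end{aligned}
\end{equation}
Substitution in $d\omega^a{}_b+\omega^a{}_c\wedge\omega^c{}_b=\frac12R^a{}_{bcd}e^{cd}$ gives the independent nonzero components
\begin{equation}
\begin{aligned}
R_{0101}&=\tfrac12(\alpha^2)_{xx}+B^2-3D^2=\tfrac12F_{xx}-\beta^2Z/\rho^4,\\
R_{2323}&=-\tfrac12(\beta^2)_{yy}-A^2+3C^2=\tfrac12F_{yy}+\alpha^2V/\rho^4,\\
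R_{0303}&=A\alpha_x+B\beta_y+C^2+D^2=G,\\
R_{0312}&=-R_{0213}=-\tfrac12R_{0123}=AC-BD-C\alpha_x+D\beta_y=H,\\
R_{0202}&=G+\beta^2V/\rho^4,\qquad R_{1313}=-G-\alpha^2Z/\rho^4,\\
R_{1212}&=-G-(\alpha^2Z+\beta^2V)/\rho^4,\\
R_{0113}&=-\alpha\beta Z/\rho^4,\qquad R_{0223}=\alpha\beta V/\rho^4 .
\end{aligned}\label{riemann}
\end{equation}
The last equalities in the first four lines use $F=\alpha^2-\beta^2$ and
\begin{equation}
\beta\beta_x=-\frac{q\beta^2}{\rho^2},\quad \alpha\alpha_y=-\frac{y\alpha^2}{\rho^2},\quad
\tfrac12(\beta^2)_{xx}=4D^2-\frac{q'\beta^2}{\rho^2},\quad \tfrac12(\alpha^2)_{yy}=4C^2-\frac{\alpha^2}{\rho^2}.
\end{equation}

The components \eqref{riemann} are finite, but the boost from \eqref{coframe} to \eqref{tetrad} diverges at a horizon. We therefore regroup them into boost invariants. Let $X^{ab}=u^a\xi^b-u^b\xi^a$. The trivector $T=k\wedge X$ has components
\begin{equation}
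T^{012}=\alpha X^{12},\quad T^{013}=\alpha X^{13}+\beta X^{01},\quad T^{023}=\alpha X^{23}+\beta X^{02},\quad T^{123}=\beta X^{12}.
\end{equation}
In the expression $-K(\xi,\xi)=\frac14R_{abcd}X^{ab}X^{cd}$, the terms containing $Z$ and $V$ combine into the squares of these components. Using also $X^{01}X^{23}-X^{02}X^{13}+X^{03}X^{12}=0$, we obtain
\begin{equation}
\begin{split}
-K(\xi,\xi)={}&\tfrac12F_{xx}(X^{01})^2+\tfrac12F_{yy}(X^{23})^2-6HX^{01}X^{23}\\
&+G\left[(X^{02})^2+(X^{03})^2-(X^{12})^2-(X^{13})^2\right]\\
&-\frac Z{\rho^4}\left[(T^{012})^2+(T^{013})^2\right]+\frac V{\rho^4}\left[(T^{023})^2-(T^{123})^2\right].
\end{split}
\end{equation}

Each term is easily evaluated in the tetrad \eqref{tetrad}. First, $X^{01}=\gamma\xi_1$ and $X^{23}=\sigma\xi_3$. Second, $\frac12X_{ab}X^{ab}=-|\xi|^2$, so the bracket multiplying $G$ equals $-\sigma^2\xi_1^2+\xi_2^2+\gamma^2\xi_3^2$. Third, $T=J\wedge u\wedge\xi$ is dual, up to sign, to the cross product $N=J\times\xi$ in the rest space of the body. The brackets multiplying $Z$ and $V$ are the squared norms of the projections of $N$ on the $(2,3)$ and $(0,1)$ planes of \eqref{coframe}. They equal $\gamma^2N_2^2+N_3^2$ and $N_1^2-\sigma^2N_2^2$, respectively.

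We conclude that \emph{along every timelike geodesic of \eqref{metric}, the tidal tensor is given by}
\begin{equation}
\boxed{\begin{aligned}
K(\xi,\xi)={}&\left(\sigma^2G-\tfrac12\gamma^2F_{xx}\right)\xi_1^2-G\,\xi_2^2-\left(\gamma^2G+\tfrac12\sigma^2F_{yy}\right)\xi_3^2+6\gamma\sigma H\,\xi_1\xi_3\\
&+\frac{1}{\rho^4}\left[-VN_1^2+(\gamma^2Z+\sigma^2V)N_2^2+ZN_3^2\right],\qquad N=J\times\xi .
\end{aligned}}\label{K}
\end{equation}
The two planes used in \eqref{tetrad} extend smoothly to the horizons and to the axis, so \eqref{K} holds there by continuity.

For the Kerr metric, $V=Z=0$, $G+iH=m(x+iy)^{-3}$ and $F_{yy}=-F_{xx}=4G$. Equation \eqref{K} then gives the traceless tensor of Ref.~\cite{Marck}, up to a rotation of the spatial axes.

For motion along the axis, and for radial motion when $j=0$, we have $\sigma=\beta=0$. Then $K=\mathrm{diag}(k_1,k_2,k_2)$, with
\begin{equation}
k_1=-\tfrac12F_{xx},\qquad k_2=-G+\frac{Z(E^2-F)}{\rho^4}.\label{axial}
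\end{equation}
At $j=0$ these are the general radial and angular components of Ref.~\cite{Crispim}. At the throat they become
\begin{equation}
k_1=-\frac{a^2f''}{2\rho_0^2}+\frac{j^2q'(1-f)}{\rho_0^4},\qquad
k_2=\frac{a^2q'(1-f)+Z(E^2-1)}{\rho_0^4},\qquad \rho_0^2=a^2+j^2 .\label{throat}
\end{equation}

\subsection{Uniform bound on the tidal forces}

Let $|\xi|=1$. Equations \eqref{J} and \eqref{Jcomp} give
\begin{equation}
N_1^2+N_3^2\leq E^2+|F|,\qquad \gamma^2N_2^2\leq\gamma^2(J_1^2+J_3^2)\leq\dot x^2+\gamma^2\beta^2 .
\end{equation}
Let $\|K\|$ be the largest modulus of an eigenvalue of $K$. Inserting these estimates and \eqref{xdot} in \eqref{K}, we get
\begin{equation}
\|K\|\leq\gamma^2\left(\tfrac12|F_{xx}|+\tfrac12|F_{yy}|+|G|+3|H|\right)
+\frac{|Z|+|V|}{\rho^4}\left[3E^2+2\gamma^2(\beta^2+|F|)\right].\label{explicit}
\end{equation}

Now write $1-F=M/\rho^2$, with $M=\Sigma^2(1-f)$. By \eqref{hyp}, both $M$ and $\rho^2$ are $O(\rho^2)$, their first derivatives are $O(\rho)$, and their second derivatives are $O(1)$. The implied constants depend only on $c_0$. It follows that $F_{xx}$, $F_{yy}$, $G$ and $H$ are $O(\rho^{-2})$, while $V$ and $Z$ are $O(\rho^2)$. We also have $1+\beta^2=(\Sigma^2+j^2)/\rho^2$.

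Therefore \emph{there is a constant $c_1$, depending only on $c_0$, such that at every point of every timelike geodesic}
\begin{equation}
\boxed{\ \|K\|\leq\frac{c_1}{\rho^2}\left[E^2+\frac{(\Sigma^2+\kappa)(\Sigma^2+j^2)}{\rho^4}\right]
\leq\frac{c_1}{a^2}\left[E^2+\left(1+\frac{\kappa}{a^2}\right)\left(1+\frac{j^2}{a^2}\right)\right].\ }\label{bound}
\end{equation}
The last expression is constant along the orbit, however many horizons and throats are crossed.

The growth in $E$ is optimal for every metric in the class. Take an equatorial geodesic with $L=jE$, for which $\kappa=0$. The component of \eqref{K} normal to the equator is
\begin{equation}
K_\perp=\frac{\Sigma''}{\Sigma}\left(E^2-f-\frac{j^2}{\Sigma^2}\right)-\frac{\Sigma'f'}{2\Sigma}-\frac{j^2(1-\Sigma'^2)}{\Sigma^4}.
\end{equation}
A nonconstant $\Sigma$ with a minimum has $\Sigma''\neq0$ somewhere, and there $|K_\perp|$ grows as $E^2$. In particular, no such BB admits a bound that is independent of the observer. The linear growth in $\kappa$ is attained in the SV model, as Eq.~\eqref{SVkappa} will show.

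\subsection{Stretching and compression}\label{sec:compression}

The sign of a tidal force does not decide whether a body is contracting, so we turn to the displacement vector. The usual focusing theorem \cite{HE} requires $\operatorname{tr}K=-R_{\mu\nu}u^\mu u^\nu\leq0$, which fails in BBs. For example, $\operatorname{tr}K=3m/a^3$ at the static SV throat for radial infall with $E=1$.

We use the Killing vector instead. It is classical that Killing vectors solve the deviation equation (see, e.g., Ref.~\cite{Cariglia}). The argument below is also related to the study of bounded Jacobi fields on Riemannian manifolds without conjugate points \cite{Green,Eberlein}. It applies to \emph{any} spacetime with a Killing vector $k$, with $F=-g(k,k)$, $E=-g(k,u)$ and $J$ defined by \eqref{J}.

In a parallel transported frame, a small dust body is described by $\xi(\tau)=\mathcal A(\tau)\xi(0)$, where $\ddot{\mathcal A}=K\mathcal A$ and $\mathcal A(0)=I$. Its volume is proportional to $\det\mathcal A$. We assume that the body is irrotational, meaning that $\dot{\mathcal A}(0)$ is symmetric. Release without internal motion is the case $\dot{\mathcal A}(0)=0$.

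Let $[0,\tau_*)$ be the largest interval on which the geodesic exists and $\det\mathcal A>0$. On it we define the rate of strain $\Theta=\dot{\mathcal A}\mathcal A^{-1}$. This matrix is symmetric, because $\mathcal A^T\dot{\mathcal A}-\dot{\mathcal A}^T\mathcal A$ is constant and vanishes initially. We have
\begin{equation}
\dot\Theta=K-\Theta^2,\qquad \ddot J=KJ .\label{riccati}
\end{equation}
Define
\begin{equation}
w=\dot J-\Theta J,\qquad \eta=J\cdot w .
\end{equation}
The vector $w$ is the gradient of the conserved energy across the body. Indeed, Killing's equation gives
\begin{equation}
\delta E=-g(\nabla_\xi k,u)-g(k,\dot\xi)=\dot J\cdot\xi-J\cdot\Theta\xi=w\cdot\xi .
\end{equation}
Two nearby material planes of constant energy, whose energies differ by $\delta E>0$, are thus separated along $J$ by the distance
\begin{equation}
\ell=\delta E\,\frac{|J|}{\eta}\label{ell}
\end{equation}
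whenever $\eta>0$. For radial fall from rest, $\ell$ is proportional to the radial displacement $\xi_1$.

When we differentiate $w$ using \eqref{riccati}, the tidal tensor cancels:
\begin{equation}
\dot w=KJ-(K-\Theta^2)J-\Theta\dot J=-\Theta w .\label{wdot}
\end{equation}
The symmetry of $\Theta$ then gives
\begin{equation}
\dot\eta=\dot J\cdot w-J\cdot\Theta w=|w|^2 .\label{etadot}
\end{equation}
Moreover, $J\cdot\dot J=-\dot F/2$, so
\begin{equation}
\Theta(J,J)=-\tfrac12\dot F-\eta .\label{strain}
\end{equation}

We impose the initial condition
\begin{equation}
w(0)\neq0,\qquad \eta(0)\geq0 .\label{IC}
\end{equation}
It holds in the two situations of main interest:
\begin{enumerate}
\item The body is released without internal motion while moving toward lower $F$, with any energy and angular momentum. Then $\eta(0)=-\dot F(0)/2>0$.
\item The body is released from rest, $u=k/\sqrt F$, at a point where $\nabla F\neq0$. Then $J(0)=0$ and $w(0)=\nabla_uk=\nabla F/(2\sqrt F)$. This includes the release studied in Ref.~\cite{Crispim}.
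\end{enumerate}

Equation \eqref{wdot} is linear, so $w$ never vanishes on $[0,\tau_*)$. By \eqref{etadot}, $\eta$ is strictly increasing. Hence $\eta>0$ and $J\neq0$ on $(0,\tau_*)$. The Cauchy--Schwarz inequality $\eta^2\leq|J|^2|w|^2$ now yields
\begin{equation}
\frac{d}{d\tau}\left(\frac1\eta\right)\leq-\frac1{E^2-F}.\label{key}
\end{equation}
Equations \eqref{ell}, \eqref{strain} and \eqref{key} give the second main result.

\medskip
\noindent\textbf{Compression theorem.} \emph{In a spacetime with a Killing vector, let an irrotational dust body satisfy \eqref{IC}, and let $0<\tau_1<\tau_2<\tau_*$.}
\begin{enumerate}
\item[(i)] \emph{At every instant of $(0,\tau_*)$ at which $\dot F\geq0$, the body is strictly contracting along $J$. In particular, contraction begins before the first minimum of $F$ on the worldline.}
\item[(ii)] \emph{The thickness of the body obeys}
\begin{equation}
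\frac{\ell(\tau_2)}{\ell(\tau_1)}<\sqrt{\frac{E^2-F(\tau_2)}{E^2-F(\tau_1)}} .\label{ratio}
\end{equation}
\item[(iii)] \emph{The time $\tau_*$ obeys}
\begin{equation}
\int_{\tau_1}^{\tau_*}\frac{d\tau}{E^2-F}\leq\frac1{\eta(\tau_1)},\label{time}
\end{equation}
\emph{where $\tau_1=0$ is allowed if $\eta(0)>0$. If the geodesic is future complete and $F\geq F_0$ along it for some constant $F_0$, then the volume of the body vanishes at the finite time $\tau_*\leq\tau_1+(E^2-F_0)/\eta(\tau_1)$.}
\end{enumerate}

Part (i) is \eqref{strain} with $\eta>0$, together with continuity. Part (ii) is \eqref{ell} with $\eta$ increasing. For (iii), we integrate \eqref{key} and use that $1/\eta$ stays positive. If $F\geq F_0$, this forces $\tau_*$ to be finite. On a complete geodesic, the only way for $\tau_*$ to be finite is $\det\mathcal A(\tau_*)=0$.

For a BB of the form \eqref{metric}, $F$ is bounded by \eqref{F}, and completeness was established in Sec.~\ref{sec:geodesics}. Thus \emph{in every such BB, static or rotating, an irrotational dust body satisfying \eqref{IC} reaches zero volume, provided that $P$ and $\Delta$ have no common zero.} In the first situation listed above, this happens within the proper time
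\begin{equation}
\tau_*\leq\frac{2(E^2-\inf F)}{|\dot F(0)|}.
\end{equation}
Radial infall into a Schwarzschild BH escapes radial compression because $F$ decreases monotonically until the geodesic ends.

The theorem has two immediate extensions. First, time reversal changes the sign of $\eta$. On a geodesic that is complete in both directions, with $F$ bounded below, every irrotational dust body with $w\neq0$ therefore has a caustic in its past or in its future. Second, we may add an attractive internal acceleration $-S(\tau)\xi$, with $S$ symmetric and nonnegative. Then \eqref{etadot} becomes $\dot\eta=|w|^2+J\cdot SJ$. Since $\dot\eta(0)>0$ and \eqref{key} still holds, parts (i) and (iii) remain true.

The bound \eqref{time} and the condition \eqref{IC} are sharp. Consider radial infall in \eqref{static} with $E^2>f$ everywhere, and put $v=|J|=\sqrt{E^2-f}$. For a diagonal $\dot{\mathcal A}(0)$ with vanishing angular entries, the radial and angular entries of $\mathcal A$ are
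\begin{equation}
\xi_1=\frac{v}{v(0)}\left[1-\eta(0)\int_0^\tau\frac{d\tau'}{v^2}\right],\qquad
\xi_2=\xi_3=\Sigma\left[\frac{1}{\Sigma_i}-\dot\Sigma_i\int_0^\tau\frac{d\tau'}{\Sigma^2}\right],
\end{equation}
where $\Sigma_i$ and $\dot\Sigma_i\leq0$ are initial values. These expressions follow by reduction of order from $\ddot v=k_1v$ and $\ddot\Sigma=k_2\Sigma$. The angular entries never vanish. If $\eta(0)>0$, equality holds in \eqref{time}. If $\eta(0)<0$, or if $w=0$, no caustic forms in the future.

For the examples, we shall also need radial fall from rest at $x=x_b$ in a static model, with $\xi_1(0)=1$ and $\dot\xi_1(0)=0$. In this case $\xi_2=\xi_3=\Sigma/b$, where $b=\Sigma(x_b)$. The constant Wronskian of $\xi_1$ and $v=-\dot x$ gives
\begin{equation}
2v\,\dot\xi_1=f'(x)\,\xi_1-f'(x_b).\label{wronskian}
\end{equation}
This one-dimensional case of \eqref{strain} is the identity used in Ref.~\cite{Idrissov} for $\Sigma=x$.

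\subsection{Tidal effects in the SV spacetime}

For motion along the axis, \eqref{throat} gives
\begin{equation}
k_1=\frac{m(j^2-a^2)}{a\rho_0^4},\qquad k_2=\frac{2ma+a^2(E^2-1)}{\rho_0^4}.
\end{equation}
Rotation reverses the radial force at the throat once $j>a$. For $j\gg a$, it also lowers its magnitude from the static value $m/a^3$ to about $m/(aj^2)$.

Orbital angular momentum can instead make the force arbitrarily large. For $j=0$ and $a<2m$, geodesics with any $\kappa$ cross the throat, where \eqref{K} gives
\begin{equation}
K_{11}=-\frac m{a^3}\left(1+\frac\kappa{a^2}\right)+\frac{E^2\kappa}{a^2(a^2+\kappa)}.\label{SVkappa}
\end{equation}

In the static model, $F=f$ has its minimum at the throat. By part (i) of the theorem, a body satisfying \eqref{IC} starts to contract before it gets there, whatever its angular momentum.

We can also see why this contraction is not visible in the plots of Ref.~\cite{Crispim}. The function $f'=2mx/\Sigma^3$ has a single maximum, at $x=a/\sqrt2$. A body released from rest at $x_b>a/\sqrt2$ is stretched at first, while \eqref{wronskian} gives $\dot\xi_1<0$ at the throat. Let $x_1>0$ be the point where the stretching stops. There $\xi_1>1$, so $f'(x_1)<f'(x_b)$. This forces $x_1<a/\sqrt2$, and then $x_1<(3/2)^{3/2}a^3/b^2$. Consequently,
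\begin{equation}
0<\Sigma(x_1)-a<\frac{x_1^2}{2a}<\frac{27}{16}\frac{a^5}{b^4}.
\end{equation}
For $a=m$ and $b=100m$, this interval of areal radius is shorter than $2\times10^{-8}m$.

Most of the compression occurs beyond the throat, which the areal coordinate does not cover. Let $a<2m$, and suppose that no caustic forms before the body leaves through the second horizon. By \eqref{ratio}, for any angular momentum,
\begin{equation}
\frac{\ell_{\rm exit}}{\ell_{\rm throat}}<\frac{E}{\sqrt{E^2-1+2m/a}},\qquad \ell_{\rm exit}<\ell_{\rm entry},\label{undo}
\end{equation}
where entry and exit refer to the two horizons. All the growth of $\ell$ inside the BH is undone before the body emerges. For radial fall from rest, the angular displacement $\Sigma/b$ grows during the same stage. At the turning point $x=-x_b$, Eq.~\eqref{wronskian} gives $\xi_1=-1$, while $\xi_2=\xi_3=1$. The dust has passed through a caustic and comes to rest as the mirror image of its initial configuration.

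\subsection{Tidal effects in the Bardeen-type spacetime}

The axial components at the throat are
\begin{equation}
k_1=\frac{2m}{a\rho_0^2},\qquad k_2=\frac{a^2(E^2-1)}{\rho_0^4}.
\end{equation}
Here rotation weakens the forces without changing their signs.

For $j=0$, we have $f'=2mx(x^2-2a^2)/\Sigma^5$. The first minimum of $f$ lies at $\Sigma=\sqrt3\,a$, well outside the throat, and a body that falls to this radius is already being compressed. This accounts for the effect found in Ref.~\cite{Crispim}. The argument applies equally for $a>4m/(3\sqrt3)$, when there is no horizon.

It also clarifies the role of the Cauchy horizon in static models. Two horizons on the same side of the throat force $f$ to have a minimum between them, and hence force compression. The SV model and the horizonless Bardeen-type model show that they are not necessary.

\subsection{Tidal effects in the holonomy corrected BH}

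At the throat $q'=1/2$ and $f''=m/a^3$, so
\begin{equation}
k_1=\frac{m(j^2-a^2)}{2a\rho_0^4},\qquad k_2=\frac{2ma+(a^2-j^2)(E^2-1)}{2\rho_0^4}.
\end{equation}
Reference~\cite{Crispim} observed that both static components are half of their SV values. With rotation this remains true for $k_1$, but for $k_2$ only if $E^2=1$. For $j>a$ and large $E$, the angular force at the throat is compressive, unlike in the SV model.

For $j=0$, $f$ is even and has its minimum $1-2m/a$ at the throat. Compression therefore starts before the throat, and \eqref{undo} and the mirror property hold as in the SV case.

\subsection{Tidal effects in the polymerized BH}

In the last model,
\begin{equation}
k_1=\frac{m(j^2-a^2)+aj^2}{a\rho_0^4},\qquad k_2=\frac{2ma+a^2E^2}{\rho_0^4}
\end{equation}
at the throat. For the static metric,
\begin{equation}
f'=\frac{a^2+2mx}{\Sigma^3},\qquad f''=\frac{2ma^2-3a^2x-4mx^2}{\Sigma^5},
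\end{equation}
so the minimum of $f$ lies beyond the throat, at $x=-a^2/(2m)$.

Release the body from rest at $x_b>2m$. On $x\geq0$ the function $f'$ first increases and then decreases, with $f''(2m)<0$. Also $f'(x_b)<f'(2m)<1/a=f'(0)$. Thus $f'(x)>f'(x_b)$ on $[0,x_b)$. The body is stretched initially, and a first zero of $\dot\xi_1$ in this interval would contradict \eqref{wronskian}. It is therefore stretched all the way to the throat, in agreement with Ref.~\cite{Crispim}.

By part (i), compression starts in the interval $-a^2/(2m)<x<0$. Since $f<0$ for all $x<2m$, the orbit has no further turning point. Nevertheless $f$ is bounded, and part (iii) shows that the body reaches zero volume.

\section{Conclusions}\label{sec:conclusions}

We have obtained the tidal tensor along every timelike geodesic of a two-function family of rotating BBs. It consists of a Kerr-like part and a term quadratic in $J\times\xi$, where $J$ is the projection of the stationary Killing vector. The tidal forces are bounded along each whole worldline, and the growth of the bound in the energy and in the Carter constant cannot be reduced.

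The same vector $J$ controls the deformation of a dust body. The identity $\dot\eta=|w|^2$ contains no curvature, so the violation of energy conditions that sustains a bounce cannot prevent focusing. All four models compress falling dust. They differ in the position of the minimum of $-g_{tt}$. In the static case it lies before the throat in the Bardeen-type model, at the throat in the SV and holonomy corrected models, and beyond it in the polymerized BH.

The caustic found here belongs to the dust, and the spacetime is regular where it forms. The theorem does not cover bodies with pressure or vorticity, which can oppose the compression. For such bodies, Eq.~\eqref{K} supplies the tidal field needed to extend the Roche analysis of Ref.~\cite{Silva} to rotating bounces and inclined orbits.

\end{document}
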